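\documentclass[11pt]{article}
\usepackage[total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CLA}{Claim}
\newtheorem{FAC}{Fact}
\newcommand{\pf}{\noindent\textbf{Proof}.\quad}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1}: #2\medskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\per}{per}

\begin{document}
\title{The number of hamiltonian cycles in a tough graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\emph{\textbf{Abstract}.}
Chv\'atal conjectured in 1973 that sufficiently tough graphs are hamiltonian, and this was recently proved with the constant $10^{29}$. We determine how many hamiltonian cycles toughness forces. For every $t\ge 10^{29}$, a noncomplete $t$-tough graph on $n$ vertices has at least $(t/10^{65})^n$ hamiltonian cycles, which is best possible up to the constant. When $t\ge\log^8n$, we find the number in every such graph up to a factor $e^{o(n)}$: it agrees with the number of 2-factors and with the permanent of the adjacency matrix. This is false for $t=O(\log n)$. It follows that for $t\ge\log^8n$ there are at least $((1-o(1))t/e)^n$ hamiltonian cycles, and the constant $1/e$ is sharp.

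\section{Introduction}

All graphs are finite and simple, and logarithms without a base are natural. For a graph $G$, we write $c(G)$, $\alpha(G)$ and $\kappa(G)$ for its number of components, independence number and connectivity. We write $h(G)$ for the number of its hamiltonian cycles, $f(G)$ for the number of its 2-factors, and $\per(G)$ for the permanent of its adjacency matrix. Orienting the cycles of a 2-factor gives a permutation counted by the permanent, so
\[
h(G)\le f(G)\le\per(G).
\]
A \emph{linear forest} is a graph whose components are paths, possibly trivial. The random graph $G_p$ keeps each edge of $G$ independently with probability $p$. For integers $i$ and $j$, the set of integers from $i$ to $j$ is $[i,j]$.

Following Chv\'atal~\cite{Ch}, we call $G$ \emph{$t$-tough} if every $S\subseteq V(G)$ with $c(G-S)\ge2$ satisfies $|S|\ge t\,c(G-S)$. He conjectured that some constant toughness forces a hamiltonian cycle; see~\cite{BBS} for a survey. For planar graphs, toughness greater than $\frac32$ suffices by Tutte's theorem~\cite{Tu}. Owens~\cite{Ow} showed that $\frac32$ cannot be lowered, and Shan~\cite{Sh} found a plane triangulation of toughness exactly $\frac32$ that lacks even a 2-factor. For general graphs, toughness $2$ forces a 2-factor~\cite{EJKS}, whereas no toughness below $\frac94$ forces a hamiltonian cycle~\cite{BBV}. Christoph, Hunter and Sudakov~\cite{CHS} obtained almost spanning cycles from polylogarithmic toughness, and the conjecture has now been settled.

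\begin{THM}[\cite{Proof}]\label{chvatal}
Every $10^{29}$-tough graph on at least three vertices is hamiltonian-connected, that is, any two of its vertices are the ends of a hamiltonian path. In particular, it is hamiltonian.
\end{THM}

Once a condition is known to force one hamiltonian cycle, the next question is how many it forces. For 4-connected plane triangulations this was the Hakimi--Schmeichel--Thomassen conjecture, proved recently in~\cite{HST}. For graphs satisfying Dirac's condition, Cuckler and Kahn~\cite{CK} determined $h(G)$ up to a factor $e^{o(n)}$, and Krivelevich~\cite{Kr} did so for a class of pseudorandom graphs. Tough graphs need be neither dense nor expanding, and we know of no earlier counting result for them. Our first theorem gives the right order for all large $t$.

\begin{THM}\label{main}
Let $t\ge10^{29}$, and let $G$ be a noncomplete $t$-tough graph on $n$ vertices.
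\begin{enumerate}[(i)]
\item $h(G)\ge(t/10^{65})^n$.
\item If the edges of $G$ get independent weights uniform on the real interval from $0$ to $1$, then the least weight of a hamiltonian cycle has expectation at most $10^{64}n/t$.
\item If $10^{62}(\log n)/t\le p\le1$, then $G_p$ is hamiltonian with probability at least $1-1/n$.
\end{enumerate}
\end{THM}

Parts (i) and (ii) are sharp up to the constants. Our second theorem finds $h(G)$ for each individual graph. It shows that once the toughness is polylogarithmic, hamiltonian cycles are essentially as plentiful as 2-factors.

\begin{THM}\label{permanent}
There is an absolute constant $K$ such that for $t\ge10^{29}$, every noncomplete $t$-tough graph $G$ on $n$ vertices satisfies
\[
h(G)\ \ge\ \per(G)\cdot\exp\Big(-\frac{Kn\log^{7/2}n}{\sqrt t}\Big).
\]
\end{THM}

\begin{COR}\label{cor}
Let $G$ be a noncomplete $t$-tough graph on $n$ vertices, where $t\ge\log^8n$ and $n\to\infty$. Then
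\begin{enumerate}[(i)]
\item $h(G)=e^{-o(n)}f(G)=e^{-o(n)}\per(G)$;
\item $h(G)=((1+o(1))d/e)^n$ if $G$ is $d$-regular;
\item $h(G)\ge((1-o(1))t/e)^n$.
\end{enumerate}
\end{COR}

The constant $1/e$ in (iii) is sharp, and (i) fails for $t=O(\log n)$. Theorem~\ref{permanent} comes from the following structural result. Outside one small set of vertices, the edges of a hamiltonian cycle can be prescribed freely.

\begin{THM}\label{extension}
There is an absolute constant $K'$ such that for $t\ge10^{29}$, every noncomplete $t$-tough graph $G$ on $n$ vertices has a set $U$ of at most $K'n(\log^{5/2}n)/\sqrt t$ vertices with the following property: each linear forest in $G-U$ is contained in a hamiltonian cycle of $G$.
\end{THM}

We use Theorem~\ref{chvatal} as a black box and do not improve its constant. We also leave open the least power of $\log n$ that suffices in Corollary~\ref{cor}(i).

Section 2 collects the tools. Theorems~\ref{main} and~\ref{extension} are proved in Sections 3 and 4, and Theorem~\ref{permanent} and its corollary in Section 5. Section 6 gives the constructions showing sharpness.

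\section{Preliminary results}

From now on $s=10^{29}$. In Sections 2--5, $G$ is a noncomplete $t$-tough graph with vertex set $V$, where $|V|=n$ and $t\ge s$. The definition of toughness gives
\[
\kappa(G)\ge2t,\qquad n>2t,\qquad \alpha(G)\le n/t .
\]
It also shows that every independent set $I$ has at least $t|I|$ neighbors.

We need two classical theorems. We also use the Chernoff bound: a binomial variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

\begin{THM}[Enomoto, Jackson, Katerinis and Saito~\cite{EJKS}]\label{factor}
Let $d$ be a positive integer. Every $d$-tough graph on $n\ge d+1$ vertices with $dn$ even has a $d$-regular spanning subgraph.
\end{THM}

\begin{THM}[Br\'egman~\cite{Br}; Egorychev~\cite{Eg} and Falikman~\cite{Fa}]\label{perbounds}
Let $M$ be an $n\times n$ zero-one matrix and $d$ a positive integer. If all row sums are at most $d$, then $\per(M)\le(d!)^{n/d}$. If all row and column sums equal $d$, then $\per(M)\ge n!\,(d/n)^n\ge(d/e)^n$.
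\end{THM}

An additive version of toughness will be convenient. Call a graph $H$ \emph{$a$-firm} if
\[
c(H-X)\le1+|X|/a\qquad\text{for all }X\subseteq V(H).
\]
Every $t$-tough graph is $t$-firm, and every $2s$-firm graph is $s$-tough. The \emph{$a$-separator} of $H$ is a set $S\subseteq V(H)$ maximizing $a\,c(H-S)-|S|$, with ties broken by a fixed rule.

\begin{FAC}\label{separator}
If $S$ is the $a$-separator of $H$, then $|S|\le a(c(H-S)-1)$, and every component $Q$ of $H-S$ is $a$-firm.
\end{FAC}

To see this, compare $S$ with $\emptyset$, and with $S\cup X$ for $X\subseteq V(Q)$.

\begin{LEM}\label{cross}
Let $1\le a\le t/8$. Suppose $V\setminus S$ is partitioned into $m\ge2$ nonempty parts, and $|S|\le am$. Then at least $tm/(32a)$ edges of $G$ join different parts.
\end{LEM}

\pf Let $x$ be the number of these edges and put $y=4x/m$. Suppose to the contrary that $y<t/(8a)$. At least $m/2$ parts send at most $y$ edges to other parts. Among them we can greedily choose $k\ge m/(2y+2)$ parts with no edges between them.

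If $k\ge2$, then deleting $S$ and the outside neighbors of the chosen parts leaves at least $k$ components. So $|S|+yk\ge tk$. If $k=1$, then $G-S$ has an edge cut of size at most $y$, so $y\ge\kappa(G-S)\ge2t-|S|$. In both cases $|S|\ge(t-y)k\ge tk/2$. Hence $am\ge tm/(4y+4)$, and so $y\ge t/(4a)-1\ge t/(8a)$, a contradiction. \qed

\medskip
A \emph{$\rho$-random} set contains each vertex independently with probability $\rho$. The next lemma follows the sprinkling method of Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK}, in which components of a dominating set are merged along short paths.

\begin{LEM}\label{sprinkle}
Let $m\ge2$ be an integer and let $Z\subseteq V$ with $|Z|\le tm/2$. Let $A$ be a dominating set of $G-Z$ with $c(G[A])\le\rho^2tm/8$, and let $B$ be $\rho$-random. Then
\[
\PP\big(c(G[A\cup(B\setminus Z)])\ge m\big)\le\exp(-\rho^2tm/32).
\]
\end{LEM}

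\pf Since $A$ dominates $G-Z$, adding vertices of $G-Z$ to it never increases the number of components. We reveal $B$ gradually. We keep a set $A'$ of accepted vertices, initially $A$, and a set $Y$ of rejected vertices, initially empty. We make up to $N=\lceil tm/4\rceil$ trials, each rejecting at most two vertices, and stop once $c(G[A'])<m$.

Before any trial we have $|Z\cup Y|<tm$, so $c(G-Z-Y)<m\le c(G[A'])$. Thus $G-Z-Y$ contains a path joining two components of $G[A']$. Take a shortest such path. Its inner vertices avoid $A'$, and there are at most two of them: otherwise the second inner vertex, which has a neighbor in $A$, would give a shorter path. Reveal the inner vertices, accept those in $B$, and reject the others. With conditional probability at least $\rho^2$ all are accepted, and then $c(G[A'])$ decreases.

If $c(G[A\cup(B\setminus Z)])\ge m$, then all $N$ trials were made and fewer than $\rho^2tm/8\le\rho^2N/2$ of them succeeded. The Chernoff bound finishes the proof. \qed

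\section{Proof of Theorem~\ref{main}}

We construct a random $s$-tough spanning subgraph of $G$ in which \emph{every} hamiltonian cycle is light. It contains all the light edges, together with heavier edges only where the lighter ones fail to be tough.

\step{1}{Sampling at one density.}

Let $a$ be a positive integer, let $\ell\ge3$, and suppose that $p=128a^2\ell/t\le1$. In particular, $a\le t/8$. Let $S$ be the $a$-separator of $G_p$, and let $x$ be the number of edges of $G$ joining different components of $G_p-S$. Put
\[
D=\frac{t}{32a},\qquad z=\lfloor x/D\rfloor .
\]
If $G_p-S$ is connected, then $S=\emptyset$ and $x=z=0$. Otherwise Fact~\ref{separator} and Lemma~\ref{cross} give $z\ge c(G_p-S)\ge2$. In either case,
\begin{equation}\label{eq:z}
|S|\le az\qquad\text{and}\qquad x\le2Dz .
\end{equation}

The proof of the next claim views edge sampling as a process of merging components, as is usual in network reliability~\cite{Ka}.

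\begin{CLA}\label{tail}
For every integer $i\ge1$, we have $\PP(z=i)\le\big(e^{1-\ell}(1+n/i)\big)^{2ai}$.
\end{CLA}

\pf Fix $X\subseteq V$ with $|X|\le ai$. We first bound the probability that at least $Di$ edges of $G$ join different components of $G_p-X$.

Starting from the edgeless graph on $V\setminus X$, let each edge of $G-X$ arrive at an independent exponential time of mean $1$. Since $1-e^{-p}\le p$, we may assume that the graph at time $p$ is contained in $G_p-X$. While there are $m$ components, let $x_m$ be the number of edges of $G$ between them. The time spent in this state is $E_m/x_m$, where the $E_m$ are independent exponential variables of mean $1$. (For a state that is never entered or never left, let $E_m$ be an extra independent variable.)

Suppose the event in question occurs. Then every state visited up to time $p$ has $x_m\ge Di$, and so $m\ge2$. Such a state also has $x_m\ge Dm$. This is immediate if $m<i$, and follows from Lemma~\ref{cross} if $m\ge i$. Thus $x_m\ge D(m+i)/2$, and therefore
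\[
\sum_{m=2}^n\frac{iE_m}{m+i}\ \ge\ \frac{pDi}{2}=2a\ell i .
\]
Since $\EE\exp(iE_m/(m+i))=(m+i)/m$, Markov's inequality bounds the probability of this by
\[
\binom{n+i}{i}e^{-2a\ell i}\le\big(e(1+n/i)\big)^{i}e^{-2a\ell i}.
\]
There are at most $\binom{n+ai}{ai}\le(e(1+n/i))^{ai}$ choices of $X$. By~\eqref{eq:z}, if $z=i$ then the event occurs for the choice $X=S$. The claim follows. \qed

\medskip
To prove (iii), take $a=2s$ and $\ell=3+2\log n$, so that $p\le10^{62}(\log n)/t$. Claim~\ref{tail} gives $\PP(z\ge1)\le\sum_{i\ge1}n^{-2ai}\le1/n$. If $z=0$, then $G_p$ is $2s$-firm by Fact~\ref{separator}, and so it is hamiltonian by Theorem~\ref{chvatal}. Larger values of $p$ follow by monotonicity.

For (ii), suppose instead that $3\le\ell\le a$, and put $\mu=ne^{3-\ell}$. For $i\ge\mu$ we have $e^{1-\ell}(1+n/i)\le2e^{-2}<e^{-1}$. Hence
\[
\EE z\le\mu+\sum_{i\ge1}ie^{-2ai}\le\mu+e^{-a}\le2\mu ,
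\]
and~\eqref{eq:z} gives
\begin{equation}\label{eq:mean}
\EE|S|\le2a\mu,\qquad \EE x\le\frac{t\mu}{8a}.
\end{equation}

\step{2}{The construction of a tough subgraph $H$.}

Let $w(e)$ be the weight of the edge $e$. For $j\ge0$, put
\[
a_j=2^{j+3}s,\qquad \ell_j=100\cdot2^j,\qquad \mu_j=ne^{3-\ell_j},\qquad p_j=128a_j^2\ell_j/t .
\]
Then $p_j=8^jp_0$ and $p_0=8.192\cdot10^{63}/t$. If $p_0\ge1$, then (ii) follows from Theorem~\ref{chvatal}, because every hamiltonian cycle has weight at most $n$. So assume $p_0<1$, which implies $t\ge4s$. Let $J$ be the least index with $p_J\ge1$.

Let $G^j$ be the spanning subgraph formed by the edges of weight at most $p_j$, and let $S_j$ be its $a_j$-separator. Define $H$ to be the spanning subgraph with the following edges:
\begin{enumerate}[(a)]
\item all edges of $G^0$;
\item for each $j\in[0,J-1]$, all edges $e$ with $p_j<w(e)\le p_{j+1}$ whose ends do not lie in a common component of $G^j-S_j$.
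\end{enumerate}

\begin{CLA}\label{Htough}
The graph $H$ is $s$-tough.
\end{CLA}

\pf Put $H_j=H\cup G^j$, so that $H_0=H$ and $H_J=G$. Fix $X\subseteq V$ and $j\in[0,J-1]$. Every edge of $H_{j+1}$ not in $H_j$ has both ends in some component $Q$ of $G^j-S_j$. This component is an $a_j$-firm subgraph of $H_j$. Hence adding any edges within $V(Q)\setminus X$ lowers the number of components of $H_j-X$ by at most $|X\cap V(Q)|/a_j$. Summing over $Q$ gives
\[
c(H_j-X)\le c(H_{j+1}-X)+|X|/a_j .
\]
Since $\sum_j1/a_j\le1/(4s)$ and $G$ is $4s$-firm, we get $c(H-X)\le1+|X|/(2s)$. So $H$ is $2s$-firm. \qed

\step{3}{The weight of a hamiltonian cycle of $H$.}

By Claim~\ref{Htough} and Theorem~\ref{chvatal}, $H$ has a hamiltonian cycle $C$. For $j\in[0,J-1]$, let $x_j$ be the number of edges of $G$ joining different components of $G^j-S_j$. Let $y_j$ be the number of these that have weight at most $p_{j+1}$. At most $2|S_j|$ edges of $C$ meet $S_j$, so
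\[
w(C)\le p_0n+\sum_{j=0}^{J-1}p_{j+1}\big(2|S_j|+y_j\big).
\]
Given $G^j$, each edge counted by $x_j$ has weight uniform between $p_j$ and $1$. It is therefore counted by $y_j$ with probability at most $p_{j+1}$. Now~\eqref{eq:mean} gives $\EE y_j\le p_{j+1}\EE x_j\le128a_j\ell_j\mu_j$, and so $\EE(2|S_j|+y_j)\le129a_j\ell_j\mu_j$. Thus
\[
\EE w(C)\le p_0n\Big(1+825600\,s\sum_{j\ge0}32^je^{3-100\cdot2^j}\Big)\le(1+10^{-6})\,p_0n\le\frac{10^{64}n}{t}.
\]
This proves (ii).

Finally, put $y=2\cdot10^{64}n/t$. By (ii) and Markov's inequality, some hamiltonian cycle has weight at most $y$ with probability at least $\frac12$. A fixed hamiltonian cycle has weight at most $y$ with probability at most $y^n/n!$, the volume of a simplex. As $n!\ge2(n/e)^n$, we obtain
\[
h(G)\ge\frac{n!}{2y^n}\ge\Big(\frac{t}{2e\cdot10^{64}}\Big)^n\ge\Big(\frac t{10^{65}}\Big)^n .
\]
This proves (i), and completes the proof of Theorem~\ref{main}. \qed

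\section{Proof of Theorem~\ref{extension}}

Call a set $R\subseteq V$ a \emph{core} if
\begin{enumerate}[(a)]
\item every independent set $I$ of $G$ has at least $3|I|$ neighbors in $R$; and
\item $G[W]$ is $s$-tough for every $W$ with $R\subseteq W\subseteq V$.
\end{enumerate}
By (a), a core has at least three vertices. Put
\[
r=\lceil\log_2n\rceil,\qquad\rho=\sqrt{320s(\log n)/t}.
\]
We find a suitable set $U$ with $|U|\le2(r+1)^2\rho n$. If $(r+1)^2\rho>1$, then $U=V$ works by Theorem~\ref{chvatal}. So assume $(r+1)^2\rho\le1$. Note that $\rho t\ge\rho^2t=320s\log n$.

\step{1}{Finding disjoint cores.}

Christoph, Hunter and Sudakov~\cite{CHS} showed that random induced subgraphs of tough graphs remain well connected, and used such subgraphs to build long cycles. Our argument is in the same spirit. We need toughness of all supersets of the random set at once, and we prove this directly.

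\begin{CLA}\label{core}
Let $A_0,\ldots,A_r$ be independent $\rho$-random sets. Their union $R$ is a core with probability at least $1-3/n$.
\end{CLA}

\pf By Theorem~\ref{factor}, $G$ has a $d$-regular spanning subgraph $F$ with $d\ge t/2$. Consider the following two properties of $A_0$.
\begin{enumerate}[(1)]
\item Every independent set $I$ of $G$ has at least $\rho t|I|/2$ neighbors in $A_0$.
\item Every vertex has at least $\rho d/2$ neighbors in $A_0$ in the graph $F$.
\end{enumerate}
By the Chernoff bound, (1) fails with probability at most $\sum_{k\ge1}n^ke^{-\rho tk/8}\le1/n$, and (2) fails with probability at most $ne^{-\rho d/8}\le1/n$. Fix $A_0$ with both properties. Then (a) holds.

Let $S\subseteq V$, and put $k=\lfloor|S|/(4s)\rfloor+2$. Let $Y$ be the set of vertices outside $S\cup A_0$ with no neighbor in $A_0\setminus S$, and put $Z=S\cup Y$. Counting the edges of $F$ between $Y$ and $S$ and using (2), we get $|Y|\le2|S|/\rho$. Hence
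\[
|Z|\le3|S|/\rho\le12sk/\rho\le tk/2 .
\]
For $i\in[0,r]$, put $B_i=(A_0\cup\cdots\cup A_i)\setminus Z$ and $m_i=2^{r-i}k$. The set $B_0=A_0\setminus S$ dominates $G-Z$, and $c(G[B_0])\le n<m_0$.

Suppose $c(G[B_{i-1}])<m_{i-1}=2m_i$. As $\rho^2t\ge16$, Lemma~\ref{sprinkle} shows that $c(G[B_i])<m_i$, except with probability at most $\exp(-\rho^2tk/32)=n^{-10sk}$. At most $n^{8sk}$ sets $S$ give the same value of $k$, and $\sum_{k\ge2}rn^{-2sk}\le1/n$. So with probability at least $1-1/n$,
\begin{equation}\label{eq:Br}
c(G[B_r])\le1+|S|/(4s)\qquad\text{for every }S\subseteq V .
\end{equation}

Assume~\eqref{eq:Br}. Let $R\subseteq W\subseteq V$ and $S\subseteq W$. Since $B_r\subseteq W\setminus S$ dominates $G-Z$, every component of $G[W]-S$ either meets $B_r$ or lies inside $Y$. The components of the first kind number at most $c(G[B_r])$. Choose one vertex from each component of the second kind. These form an independent set $I$ whose neighbors in $A_0$ all belong to $S$, so (1) gives $|I|\le2|S|/(\rho t)\le|S|/(4s)$. Hence $G[W]$ is $2s$-firm, and (b) holds. \qed

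\medskip
The union in Claim~\ref{core} is $q$-random, where $q=1-(1-\rho)^{r+1}\le(r+1)\rho$. Since $(r+1)q\le1$, we can assign each vertex independently to at most one of the sets $U_0,\ldots,U_r$ so that each $U_i$ is $q$-random. Let $U$ be their union. The probability that some $U_i$ is not a core is at most $3(r+1)/n<\frac12$. The probability that $|U|>2(r+1)^2\rho n$ is at most $\frac12$. Fix an outcome in which neither happens.

\step{2}{Extending a linear forest.}

Let $L_0$ be a nonempty linear forest in $G-U$. For $i\in[1,r]$ we construct a linear forest $L_i\supseteq L_{i-1}$ that avoids $U_0\cup U_{i+1}\cup\cdots\cup U_r$ and has at most $2^{r-i}$ components. Note that $L_0$ has at most $n\le2^r$ components.

Start with $L_{i-1}$. As long as an edge of $G$ joins ends of two different paths, add it. Then choose one end of each path. The chosen ends form an independent set $I$. By (a) and Hall's theorem, $I$ can be matched into $U_i$.

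By (b) and Theorem~\ref{chvatal}, $G[U_i]$ has a hamiltonian path $P$. List the matched vertices of $U_i$ in their order along $P$, and pair the first with the second, the third with the fourth, and so on. For each pair, add its two matching edges and the subpath of $P$ between them. These subpaths are disjoint, and each path of the forest is extended at only one end. So the result $L_i$ is a linear forest with $\lceil|I|/2\rceil\le2^{r-i}$ components.

Now $L_r$ is a single path containing $L_0$ and avoiding $U_0$. If it has only one vertex, any hamiltonian cycle of $G$ will do. Otherwise let $u$ and $v$ be its ends, and obtain $W$ from $V$ by deleting its inner vertices. Since $U_0\subseteq W$, the graph $G[W]$ is $s$-tough and has at least three vertices. By Theorem~\ref{chvatal}, it has a hamiltonian path from $u$ to $v$. Together with $L_r$, this path forms a hamiltonian cycle of $G$ containing $L_0$. \qed

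\section{Proofs of Theorem~\ref{permanent} and Corollary~\ref{cor}}

Comparing hamiltonian cycles with a permanent is an established method; see~\cite{CK,FK,Kr}. We make the comparison through linear forests. Let $\lambda_m$ be the number of spanning linear forests of $G$ with $m$ components, and put $m_0=\lceil3n/\sqrt t\,\rceil$.

\begin{CLA}\label{forests}
We have $\per(G)\le n2^{m_0}\max_{m\le m_0}\lambda_m$.
\end{CLA}

\pf The permanent counts the permutations of $V$ that send every vertex to a neighbor. Fix an order on $V$, and delete from each cycle of such a permutation the arc entering its least vertex. This leaves a spanning linear forest with directed paths, from which the permutation can be recovered. Hence $\per(G)\le\sum_{m=1}^n2^m\lambda_m$.

Let $m\ge m_0$, and choose one end of each path in a spanning linear forest with $m$ components. By Tur\'an's theorem and $\alpha(G)\le n/t$, these $m$ vertices span at least
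\[
\frac m2\Big(\frac{mt}{n}-1\Big)\ge\frac{m^2t}{4n}\ge2n
\]
edges of $G$. Adding any one of them gives a spanning linear forest with $m-1$ components, and each such forest arises in at most $n$ ways. Thus $2^m\lambda_m\le2^{m-1}\lambda_{m-1}$ for $m\ge m_0$, and the claim follows. \qed

\medskip
Let $U$ be given by Theorem~\ref{extension}, and put $b=m_0+4|U|$. Let $L$ be a spanning linear forest with $m\le m_0$ components. Some hamiltonian cycle $C$ contains $L-U$, and so contains all but at most $2|U|$ edges of $L$. Since $C$ has exactly $m$ more edges than $L$, their symmetric difference has at most $b$ edges.

For a given $C$, at most $n^{2b}$ edge sets differ from $E(C)$ in at most $b$ edges. Hence $\lambda_m\le n^{2b}h(G)$, and Claim~\ref{forests} gives
\[
\per(G)\le n2^{m_0}n^{2b}h(G)\le\exp\Big(\frac{Kn\log^{7/2}n}{\sqrt t}\Big)h(G)
\]
for an absolute constant $K$. This proves Theorem~\ref{permanent}.

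If $t\ge\log^8n$, the exponent is $O(n/\sqrt{\log n})$, which gives Corollary~\ref{cor}(i). Part (ii) follows from (i) and Theorem~\ref{perbounds}, since $d\ge2t\to\infty$. For (iii), Theorem~\ref{factor} gives a regular spanning subgraph of degree at least $t-2$. So $\per(G)\ge((t-2)/e)^n$ by Theorem~\ref{perbounds}, and (i) applies again. \qed

\section{Constructions showing sharpness}

In this section $t$ is a positive integer.

\medskip\noindent\textbf{The order of magnitude in Theorem~\ref{main}.}
Let $G$ be the $t$-th power of a cycle of length $n\ge2t+2$. Cutting $G$ into $c\ge2$ components requires deleting $c$ disjoint runs of $t$ consecutive vertices, so $G$ is $t$-tough. It is $2t$-regular, so $h(G)\le(2t)^n$. The lightest edge at a vertex has expected weight $1/(2t+1)$. Hence the lightest hamiltonian cycle has expected weight at least $n/(2t+1)$.

\medskip\noindent\textbf{The constant $1/e$ in Corollary~\ref{cor}(iii).}
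Let $Q$ have as its vertices the cells of an array with $t$ rows and $a\ge2$ columns, two cells being adjacent if they share a row or a column. We claim that $Q$ is $t$-firm. If $Q-X$ has $c$ components, choose a column meeting each of them. These columns are distinct, and every row has at most one vertex outside $X$ in them. So $|X|\ge(c-1)t$.

Let $G$ be the join of a clique $B$ of order $tj$ with $j$ disjoint copies of $Q$, so that $n=tj(a+1)$. Every cutset $S$ contains $B$, and so $c(G-S)\le j+|S\setminus B|/t=|S|/t$. Thus $G$ is $t$-tough.

There are at most $n^{2|B|}$ ways to choose the images and preimages of the vertices of $B$ under a permutation. The graph $G-B$ is regular of degree $d=t+a-2$. So Theorem~\ref{perbounds} gives
\[
h(G)\le\per(G)\le n^{2n/(a+1)}(d!)^{n/d}.
\]
If $a/\log n\to\infty$ and $a/t\to0$, this is $((1+o(1))t/e)^n$. When $t\ge\log^8n$, we may take $a=\lceil\sqrt t\,\rceil$.

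\medskip\noindent\textbf{The range of $t$ in Corollary~\ref{cor}(i).}
Take a clique $B$ of order $N=2tj$, where $j\ge2$, and split it into $j$ blocks of size $2t$. For each block, add a new triangle and join it completely to that block. The resulting graph $G$ has $n=(2t+3)j$ vertices. If $G-S$ has $c\ge2$ components, then at least $c-1$ of them lie in distinct triangles whose blocks are contained in $S$. So $|S|\ge2t(c-1)\ge tc$, and $G$ is $t$-tough.

The triangles together with any hamiltonian cycle of $B$ form a 2-factor, so $f(G)\ge(N-1)!/2$. On the other hand, a hamiltonian cycle of $G$ induces a cyclic order on $B$ in which every block has two consecutive vertices. There are at most $(2t)^{2j}(N-j-1)!$ such orders. The cycle is determined by this order and by its edges at the $3j$ triangle vertices, for which there are at most $(2t+2)^{6j}$ choices. Therefore
\[
\frac{f(G)}{h(G)}\ge\frac12\Big(\frac{j}{(2t+2)^8}\Big)^j .
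\]
For $t=O(\log n)$, the right side is $\exp\big((1-o(1))\frac{n\log n}{2t+3}\big)$, which is at least exponential in $n$.

\end{document}
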